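# Dimension-free rounding and flatness for polyhedra with bounded subdeterminants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an integer matrix of rank $n$ with $n$ columns, and let $\Delta$ be its largest absolute $n\times n$ minor. We prove that every real point can be rounded to an integer point with error less than $\Delta$ in every row, independently of the dimension. Moreover, the rounding can respect all inequalities of a full-dimensional system $Ax\le b$, with $b$ integral, that are tight at the point.

This proves unconditionally the sharp width bound $\Delta-2$ for lattice-free pyramids, which Henk, Kuhlmann and Weismantel derived from a conjecture. It bounds the facet width of centrally symmetric lattice-free polytopes by $\Delta+2$, and it determines the worst-case diagonal Frobenius number for slacks up to an additive constant. For arbitrary lattice-free polytopes we replace the known bound $O(n\Delta)$ by $\Delta+\tilde O(n^2)$ and by $\tilde O(n+\Delta)$. We also give a sharp extension of the Veselov–Chirkov theorem from $\Delta=2$ to all $\Delta$.

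## 1. Introduction

Throughout, $A\in\mathbb Z^{m\times n}$ has rank $n$ and rows $a_1,\dots,a_m$, and $\Delta$ is the largest absolute value of an $n\times n$ minor of $A$. For $b\in\mathbb Z^m$ put
$$P=\{x\in\mathbb R^n: Ax\le b\},\qquad s_i(x)=b_i-a_ix .$$
We call $s_i(x)$ the *slack* of row $i$ at $x$. The polyhedron $P$ is *lattice-free* if $P\cap\mathbb Z^n=\emptyset$. If $P$ is a full-dimensional polytope and every row defines a facet, its *facet width* is
$$W(P)=\min_i\ \max_{x\in P}s_i(x).$$
The facet width is an upper bound on the lattice width. Henk, Kuhlmann and Weismantel [HKW] asked whether the width of a lattice-free $P$ is bounded in terms of $\Delta$ alone.

### 1.1 Previous results

- A full-dimensional $P$ with $\Delta\le2$ contains an integer point (Veselov and Chirkov [VC]).
- Dimension-free width bounds are known for simplices [GV, HKW]. The bound $W\le\Delta-2$ is known when all maximal minors lie in $\{0,\pm k,\pm2k\}$ [NSZ, CKPW].
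- For pyramids, [HKW] proved $W<(n-1)(\Delta-1)-1$. They obtained $W\le\Delta-2$ assuming their strong Hilbert basis conjecture, or a weak form of it. Kuhlmann and Xu [KX] recently refuted the strong conjecture. The weak one is open.
- The best general bound we know is $W<\frac{4n+2}{9}\Delta-1$, due to Celaya, Kuhlmann, Paat and Weismantel [CKPW].
- The *diagonal Frobenius number for slacks* is the threshold $t$ such that a point with all slacks at least $t$ forces an integer point in $P$. Gribanov, Malyshev and Pardalos [GMP] proved the upper bound $\Delta+O(\log(m-n))$ and the worst-case lower bound $\Delta/2-1$.

### 1.2 New results

**Theorem 1 (rounding).** *Let $x\in\mathbb R^n$. Let $T$ be a possibly empty set of rows such that $A_Tx$ is integral and the cone $\{u:A_Tu\le0\}$ is full-dimensional. Then there is $z\in\mathbb Z^n$ with*
$$A_Tz\le A_Tx\qquad\text{and}\qquad\|A(z-x)\|_\infty<\Delta .$$
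*If $A_T$ has rank $n$, the error can be made at most $\Delta-1$. If $T=\emptyset$, it can be made less than $\Delta/2+2$.*

So every lattice-free polyhedron is thin near each of its points.

**Corollary 2.** *Let $P$ be full-dimensional and lattice-free.*

1. *For every $x\in P$, some row has $0<s_i(x)<\Delta-1$.*
2. *For every vertex $v$, some row has $0<s_i(v)\le\Delta-2$.*
3. *For every $x\in P$, some row has $s_i(x)<\Delta/2+1$.*

Part 2 extends Gomory's theorem [Go] to vertices that lie on arbitrarily many facets. For $\Delta=2$ it is the theorem of [VC]. Part 3 removes the dimension from the bound of [GMP], and its threshold exceeds their lower bound by only 2.

In the next two theorems, $P$ is a full-dimensional lattice-free polytope and every row defines a facet. Deleting redundant rows does not increase $\Delta$.

**Theorem 3 (dimension-free flatness).**

1. *If $P$ is a pyramid, its width in the direction of the row defining the base is at most $\Delta-2$.*
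2. *If $P$ is centrally symmetric, then $W(P)<\Delta+2$.*
3. *If the rows that are not tight at some vertex have rank $k$, then $W(P)<(k+1)^2\Delta$.*

**Theorem 4 (all polytopes).** *With absolute implied constants,*
$$W(P)\le\Delta+O\big(n^2\log^7(2n)\big)\qquad\text{and}\qquad W(P)=O\big((n+\Delta)\log^5(2n\Delta)\big).$$

For $\Delta\ge3$, facet width $\Delta-2$ is attained in every dimension by the lattice-free simplex
$$\Delta x_1\le\Delta-1,\qquad \Delta x_1-x_2-\dots-x_n\ge1,\qquad x_2,\dots,x_n\ge0 .$$
It is also attained by the box $1\le\Delta x_1\le\Delta-1$, $0\le x_2,\dots,x_n\le\Delta$. Hence Corollary 2(2) and Theorem 3(1) are sharp, and Theorem 3(2) is sharp up to an additive constant. By Theorem 4, in each fixed dimension the largest facet width is $\Delta+O(1)$.

Our substitute for the Hilbert basis conjectures is a theorem about cones. For a set $I$ of $n-1$ rows, let $g_I\in\mathbb Z^n$ be the vector of signed maximal minors of $A_I$. Equivalently,
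$$f(g_I)=\det(A_I;f)\quad\text{for every linear form }f,$$
where the semicolon means that rows are stacked. Let $\|\cdot\|_A$ be the norm whose unit ball is $\operatorname{conv}\{\pm g_I\}$. Then
$$|f(y)|\le\|y\|_A\cdot\max_I|\det(A_I;f)|,\qquad\text{and in particular}\qquad\|Ay\|_\infty\le\Delta\|y\|_A. \tag{1}$$

**Theorem 5 (cones).** *Suppose that $C=\{y:Ay\ge0\}$ is full-dimensional.*

1. *$C$ contains a basis $y^1,\dots,y^n$ of $\mathbb Z^n$ with $\|y^j\|_A\le1$ for all $j$.*
2. *If $Av$ is integral, then $C\cap(v+\mathbb Z^n)$ contains a point $y$ with $\|y\|_A\le1-1/\Delta$.*

The weak conjecture of [HKW] says that, for every Hilbert basis element $h$ and every integral form $f$ that is nonnegative on $C$, the value $f(h)$ is at most the largest absolute $n\times n$ minor of $(A;f)$. Decompose the $y^j$ into Hilbert basis elements and apply (1). This shows that the elements obeying the conjectured inequality generate $\mathbb Z^n$ as a group.

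**Corollary 6 (dilates).** *If $P$ is full-dimensional, then $kP$ contains an integer point for every positive integer $k\ge(\Delta-1)(\Delta-2)$. This threshold is best possible for every $\Delta\ge3$ and every $n$.*

We do not settle the question of [HKW] in full. For arbitrary polytopes, an additive term depending on $n$ remains in Theorem 4. The weak Hilbert basis conjecture also remains open.

## 2. Determinants in sections and quotients

The inductions use arbitrary lattices. Let $L$ be a lattice of rank $n$, and let $A$ be a finite family of integer-valued linear forms ("rows") spanning the dual of $L\otimes\mathbb R$. Determinants are computed in a basis of $L$. This defines $\Delta(A,L)\ge1$, the vectors $\pm g_I$, and the norm $\|\cdot\|_A$. In rank zero we put $\Delta=1$.

**Lemma 7 (sections).** *Let $d=\sum_i\mu_ia_i$ satisfy $d(L)=\mathbb Z$. Then*
$$\Delta(A,L\cap\ker d)\le\|\mu\|_1\,\Delta(A,L).$$
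*In particular, if a row $a$ has $a(L)=k\mathbb Z$ with $k\ge1$, then*
$$k\,\Delta(A,L\cap\ker a)\le\Delta(A,L). \tag{2}$$

*Proof.* Extend a basis of $L\cap\ker d$ to a basis of $L$ by a vector $e$ with $d(e)=1$. The determinant of $n-1$ rows $A_I$ on $L\cap\ker d$ then equals
$$\pm\det(A_I;d)=\pm\sum_i\mu_i\det(A_I;a_i).$$
For (2), take $d=a/k$. ∎

Thus restricting to the common kernel of some rows never increases $\Delta$. A similar reduction is used in [CKPW].

**Lemma 8 (quotients).** *Let $V$ be a rational subspace of codimension $q$, and put $\bar L=L/(L\cap V)$. Let $J$ be a set of $n-q$ rows whose determinant on $L\cap V$ has absolute value $\delta>0$. If the forms $f_1,\dots,f_q$ vanish on $V$, then*
$$\det\nolimits_L(A_J;f_1;\dots;f_q)=\pm\delta\,\det\nolimits_{\bar L}(f_1;\dots;f_q), \tag{3}$$
*with a sign independent of the $f_j$.*

*Let $\bar A$ be a subfamily of $A$ with common kernel $V$, regarded as forms on $\bar L$. For $\bar y\in\bar L\otimes\mathbb R$, the unique lift $y$ of $\bar y$ with $A_Jy=0$ satisfies*
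$$\|y\|_A\le\|\bar y\|_{\bar A}/\delta. \tag{4}$$

*Proof.* In a basis of $L$ extending a basis of $L\cap V$, the matrix in (3) is block triangular. This proves (3).

Inequality (4) is trivial if $q=0$. Otherwise let $I$ be a set of $q-1$ rows of $\bar A$, and let $\bar g_I\in\bar L$ be the corresponding vector. The vector $g_{I\cup J}$ lies in $\ker A_J$, and by (3) it projects to $\pm\delta\bar g_I$. So the lift of $\bar g_I$ is $\pm g_{I\cup J}/\delta$. Lifting is linear, and (4) follows. ∎

## 3. Rounding without sign constraints

As in iterated rounding [BF], we move a point until some row reaches a suitable value, and then freeze that row. The essential choice is which values count as suitable. They are the values that the row takes on the lattice points that are still available.

**Proposition 9.** *Let $\Delta=\Delta(A,L)$ and $x\in L\otimes\mathbb R$.*

1. *There is $z\in L$ with $\|A(z-x)\|_\infty<\Delta$.*
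2. *There is $z\in L$ with $\|A(z-x)\|_\infty<\Delta/2+2$.*

By translation, the same holds for cosets of $L$.

*Proof.* (1) We maintain a point $y$ in an affine subspace $E$. The subspace is obtained by fixing the values of some rows, and it always contains a point of $L$. Initially $E$ is the whole space and $y=x$.

Call a row *live* if it is not constant on $E$. The *admissible values* of a live row $a_i$ are
$$a_i(E\cap L)=\beta_i+k_i\mathbb Z .$$
Repeated use of (2) gives $1\le k_i\le\Delta$. While $\dim E>0$, perform the applicable step.

- **Freeze.** If a live row $a_i$ has an admissible value at $y$, replace $E$ by $\{p\in E:a_ip=a_iy\}$. The new subspace still meets $L$.
- **Move.** Otherwise move $y$ inside $E$ in any nonzero direction, until a live row first reaches an admissible value. This happens because $A$ has full column rank.

Every move is followed by a freeze, and every freeze lowers $\dim E$. So the process ends with $E=\{y\}$ and $y\in L$.

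While a row is live, its set of admissible values can only shrink. A move never starts at an admissible value and never passes through one. Hence the following invariant holds for every live row:

> The half-open interval from $a_ix$ (included) to $a_iy$ (excluded) contains no admissible value.

A half-open interval of length at least $k_i$ meets $\beta_i+k_i\mathbb Z$. Therefore
$$|a_i(y-x)|<k_i\le\Delta. \tag{5}$$
A row ceases to be live only during a freeze, when $y$ does not move. Its value never changes afterwards. So the final point $z=y$ satisfies (1).

(2) Run the same process, but stop as soon as some live row $a$ has spacing $k\ge2$. If this never happens, (5) gives a final error below 1. If it does happen, all errors at that moment are below 1, because all earlier spacings were 1.

Let $L_E$ be the lattice of vectors of $L$ parallel to $E$. Put
$$\delta=\Delta(A,L_E\cap\ker a),\qquad t=\Delta/\delta .$$
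By (2), $t\ge2$. Choose rows $I$ attaining $\delta$. Let $u$ be the vector parallel to $E$ with $A_Iu=0$ and $au=k$. Cramer's rule in $L_E$ gives
$$|a_ju|=\frac{|\det(A_I;a_j)|}{|\det(A_I;a/k)|}\le\frac\Delta\delta=t\qquad\text{for all }j .$$

For some $|\theta|\le1/2$, the value $a(y+\theta u)$ is admissible. Move to $y+\theta u$, freeze $a$, and apply part (1) in the resulting subspace. The total error is less than
$$1+\frac t2+\delta\le2+\frac{t\delta}2=2+\frac\Delta2 ,$$
where the inequality is equivalent to $(t/2-1)(\delta-1)\ge0$. ∎

**Remark.** In part (1), every direction can be chosen so that a given linear objective does not decrease. Starting at an optimum of the linear relaxation, we obtain an integer point that is at least as good and violates each constraint by at most $\Delta-1$.

## 4. Cones and dilates

**Proof of Theorem 5.** We prove both parts for all lattices $L$, by induction on the rank. Rank zero is trivial.

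Let $r$ be the primitive lattice vector on an extreme ray of $C$. Put $\bar L=L/\mathbb Zr$, and let $\bar A$ consist of the rows vanishing on $r$. These rows have rank $n-1$ because the ray is extreme. The cone $\bar C=\{\bar y:\bar A\bar y\ge0\}$ contains the image of $C$, so it is full-dimensional.

Put $\gamma=\Delta(\bar A,\bar L)$. If the rows $I$ attain $\gamma$, then $g_I=\pm\gamma r$. Consequently
$$\|r\|_A\le1/\gamma,\qquad \gamma\,a_ir\le\Delta\quad\text{for all }i. \tag{6}$$

*The lifting step.* Suppose that $\bar y\in\bar C$ has a lift $\tilde y$ with $A\tilde y$ integral. Every row outside $\bar A$ is positive on $r$, and there is at least one such row. So there is a least integer $p$ for which $y=\tilde y+pr$ lies in $C$.

Since $y-r\notin C$ and $Ay$ is integral, some row with $\rho=a_ir\ge1$ satisfies
$$0\le a_iy\le\rho-1 .$$
Write $y=y_0+(a_iy/\rho)\,r$. Then $y_0$ is the lift of $\bar y$ to $\ker a_i$. Apply (4) with $V=\mathbb Rr$ and $J=\{i\}$, and use (6):
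$$\|y\|_A\le\frac{\|\bar y\|_{\bar A}}{\rho}+\Big(1-\frac1\rho\Big)\frac1\gamma. \tag{7}$$

*Part 1.* By induction, $\bar C$ contains a basis of $\bar L$ whose vectors have norm at most 1. Apply the lifting step to each of them, starting from a lift in $L$. By (7), the resulting vectors of $C\cap L$ have norm at most 1. Together with $r$ they form a basis of $L$.

*Part 2.* By induction, the image of $v+L$ contains a point $\bar y\in\bar C$ of norm at most $1-1/\gamma$. Apply the lifting step, starting from a lift in $v+L$. By (7) and (6),
$$\|y\|_A\le\frac1\rho+\frac1\gamma-\frac2{\gamma\rho}
=1-\frac1{\gamma\rho}-\Big(1-\frac1\rho\Big)\Big(1-\frac1\gamma\Big)\le1-\frac1\Delta .\qquad∎$$

The unit ball of $\|\cdot\|_A$ uses all the vectors $g_I$, including those outside $\pm C$. This is what makes (4) available. Kuhlmann and Xu [KX] prove containments with the same factor $1-1/\Delta$ for programs with one equation, and for a group relaxation of programs with two equations.

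**Proof of Corollary 6.** The cone
$$\{(y,t):tb-Ay\ge0,\ t\ge0\}\subseteq\mathbb R^{n+1}$$
is pointed and full-dimensional. The last coordinate of each of its vectors $g_I$ is zero or, up to sign, an $n\times n$ minor of $A$. By Theorem 5(1), the cone contains a basis $(y^j,t_j)$ of $\mathbb Z^{n+1}$ with $0\le t_j\le\Delta$. The positive $t_j$ have greatest common divisor 1.

Let $p$ and $q$ be the smallest and largest positive $t_j$. By Schur's bound [Br], every integer $k\ge(p-1)(q-1)$ is a nonnegative integer combination of the $t_j$. Either $p=q=1$ or $p<q\le\Delta$, so this covers every $k\ge(\Delta-1)(\Delta-2)$. For $k\ge1$, the same combination of the $y^j$ is an integer point of $kP$.

For sharpness, take the interval defined by $\Delta x\ge1$ and $(\Delta-1)x\le1$. Its $k$-th dilate contains the integer $j$ exactly when $j(\Delta-1)\le k\le j\Delta$. The value $k=(\Delta-1)(\Delta-2)-1$ lies strictly between $(\Delta-3)\Delta$ and $(\Delta-2)(\Delta-1)$, so no such $j$ exists. In higher dimensions, take the product with a unit cube. ∎

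## 5. Rounding with tight constraints, and flatness

**Proof of Theorem 1.** The case $T=\emptyset$ is Proposition 9. In general put $V=\ker A_T$ and $\bar L=\mathbb Z^n/(\mathbb Z^n\cap V)$, and set
$$\gamma=\Delta(A_T,\bar L),\qquad\delta=\Delta(A,\mathbb Z^n\cap V),\qquad t=\Delta/\delta .$$
Choose rows $J$ attaining $\delta$. By (3), $\gamma\delta\le\Delta$, that is, $\gamma\le t$.

Let $\bar x$ be the image of $x$ in the quotient. Apply Theorem 5(2) to the forms $-A_T$ on $\bar L$ and the coset $-\bar x+\bar L$. We obtain $\bar y$ with
$$\bar x+\bar y\in\bar L,\qquad A_T\bar y\le0,\qquad\|\bar y\|_{A_T}\le1-1/\gamma .$$
Let $y$ be its lift to $\ker A_J$. By (1) and (4),
$$\|Ay\|_\infty\le t\,(1-1/\gamma)\le t-1 .$$

The affine space $x+y+V$ contains an integer point. By Proposition 9(1), it contains one, $z$, with $\|A(z-x-y)\|_\infty<\delta$. Since $A_T$ vanishes on $V$, we have $A_Tz=A_T(x+y)\le A_Tx$. Moreover,
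$$\|A(z-x)\|_\infty<t-1+\delta\le t\delta=\Delta .$$

If $A_T$ has rank $n$, then $V=\{0\}$, $t=\Delta$ and $z=x+y$. The error is then at most $\Delta-1$. ∎

**Proof of Corollary 2.** Let $T$ be the set of rows tight at $x$. Then $A_Tx=b_T$ is integral. The cone $\{u:A_Tu\le0\}$ contains $P-x$, so it is full-dimensional. Take $z$ from Theorem 1.

Since $z\notin P$, some row has $a_iz\ge b_i+1$. This row is not in $T$. Hence
$$0<s_i(x)\le a_i(z-x)-1 .$$
This proves part 1. At a vertex, $A_T$ has rank $n$, which gives part 2. For part 3, apply the same upper estimate to the point $z$ obtained with $T=\emptyset$. ∎

We will use the classical centroid inequality of Minkowski and Radon: *a nonnegative affine function on a $k$-dimensional convex body takes at least $1/(k+1)$ of its maximum at the centroid.*

**Proof of Theorem 3.** (1) The row defining the base is the only row that is not tight at the apex. Its slack there is the width in question. Apply Corollary 2(2).

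(2) At the centre, the slack of each row is half the width of $P$ in the direction of that row. Apply Corollary 2(3).

(3) Let $T$ be the rows tight at the vertex $v$, and let $D$ be the remaining rows, of rank $k$. Choose $x'\in P$ that maps to the centroid of the $k$-dimensional polytope $A_DP$. Then $s_i(x')\ge W(P)/(k+1)$ for all $i\in D$.

The vector $x'-v$ lies in the cone $\{u:A_Tu\le0\}$. By Carathéodory's theorem, applied to the image of this cone under $A_D$,
$$A_D(x'-v)=\sum_j\lambda_jA_Dr^j$$
with at most $k$ terms. Here $\lambda_j\ge0$, and the $r^j$ are primitive vectors on extreme rays of the cone. Some nonzero $g_I$ is an integer multiple of $r^j$, so $\|Ar^j\|_\infty\le\Delta$.

Put $x=v+\sum_j\lfloor\lambda_j\rfloor r^j$. Then $A_Tx$ is integral, $A_Tx\le b_T$, and
$$s_i(x)\ge\frac{W(P)}{k+1}-k\Delta\qquad(i\in D).$$
The integer point supplied by Theorem 1 satisfies the rows in $T$, so it violates some row $i\in D$. Hence $s_i(x)\le\Delta-2$, and $W(P)<(k+1)^2\Delta$ follows. ∎

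## 6. Arbitrary polytopes

Let $P$ be as in Theorem 4, write $W=W(P)$, and let $x_0$ be the centroid of $P$. Every slack at $x_0$ is at least $W/(n+1)$. Therefore
$$P\supseteq x_0+\frac W{n+1}K,\qquad K=\{y:\|Ay\|_\infty\le1\}. \tag{8}$$

We use three published results.

- **Subspace flatness** (Reis and Rothvoss [RR]). If a convex body $P\subseteq\mathbb R^n$ contains no integer point, there are $k\ge1$ and a linear map $\pi:\mathbb R^n\to\mathbb R^k$ with $\pi(\mathbb Z^n)=\mathbb Z^k$ and
$$\operatorname{vol}_k(\pi P)^{1/k}\le\ell:=C\log^3(2n), \tag{9}$$
where $C$ is an absolute constant.
- **Flatness** (Kannan and Lovász [KL]). A convex body in $\mathbb R^k$ with no integer point has lattice width $O(k^2)$.
- **Number of rows** (Lee, Paat, Stallknecht and Xu [LPSX]). An integer matrix with $k$ columns, rank $k$, and maximal minors bounded by $\Delta$ in absolute value has $O(k^2\Delta^2)$ distinct rows.

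**Lemma 10.** *If $P$ has width $w$ in a primitive integer direction $d$, then*
$$W\le\Delta w\qquad\text{and}\qquad W\le\Delta+(n+1)^2w .$$

The first inequality is from [HKW].

*Proof.* Let $v$ be a vertex maximizing $d$. Write $d=\sum_i\mu_ia_i$, where $\mu\ge0$ is supported on $n$ linearly independent rows tight at $v$. For $x\in P$,
$$\sum_i\mu_is_i(x)=d(v-x)\le w. \tag{10}$$
By Cramer's rule, some $\mu_i\ge1/\Delta$. Choosing $x$ to maximize $s_i$ gives $W\le\Delta w$.

For the second inequality assume $W>\Delta$. Taking $x=x_0$ in (10) gives $\|\mu\|_1\le(n+1)w/W$. By Lemma 7,
$$\Delta_d:=\Delta(A,\mathbb Z^n\cap\ker d)\le(n+1)w .$$

The body $x_0+(\Delta/W)(P-x_0)$ has width $\Delta w/W\ge1$ in direction $d$. It therefore contains a point $x$ with $dx\in\mathbb Z$. For all $i$,
$$s_i(x)\ge\Big(1-\frac\Delta W\Big)s_i(x_0)\ge\frac{W-\Delta}{n+1}.$$
Since $d$ is primitive, the hyperplane $x+\ker d$ contains integer points. By Proposition 9(1), one of them, $z$, has $\|A(z-x)\|_\infty<\Delta_d$. As $z\notin P$, we conclude that
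$$\frac{W-\Delta}{n+1}<\Delta_d\le(n+1)w .\qquad∎$$

**Lemma 11.** *There is an absolute constant $c>0$ such that every linear map $\pi:\mathbb R^n\to\mathbb R^k$ with $k\ge1$ and $\pi(\mathbb Z^n)=\mathbb Z^k$ satisfies*
$$\operatorname{vol}_k(\pi K)^{1/k}\ge\frac{c}{\Delta^{1/k}\sqrt{\log(2n\Delta)}} .$$

*Proof.* Choose $n-k$ rows that are linearly independent on $\ker\pi$, and let $F$ be their common kernel. Then $\pi$ maps the rank-$k$ lattice $\mathbb Z^n\cap F$ injectively into $\mathbb Z^k$. So it suffices to bound the volume of $K\cap F$ in coordinates given by a basis of that lattice. In these coordinates the rows are integral. By (2) their maximal minors are at most $\Delta$, so only $N=O(k^2\Delta^2)$ of them are distinct.

What remains is the standard volume estimate for an intersection of slabs. Choose an invertible $k\times k$ matrix $M$ such that the minimum-volume ellipsoid containing the vectors $\pm u_i=\pm a_iM$ is the unit ball. John's theorem gives weights $c_i\ge0$ with $\sum c_iu_i^{\mathsf T}u_i=\mathrm{Id}$ and $\sum c_i=k$. By the Cauchy–Binet formula,
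$$1=\sum_{|I|=k}\Big(\prod_{i\in I}c_i\Big)\det(u_I)^2\le\frac{k^k}{k!}\,(\Delta\det M)^2 .$$
Hence $|\det M|\ge e^{-k/2}/\Delta$.

Let $U=\{y:|u_iy|\le1\text{ for all }i\}$, so that $K\cap F=MU$. Consider a centred Gaussian vector with covariance $\sigma^2\,\mathrm{Id}$, where $\sigma^{-2}=2\log(4N)$. It leaves each of the $N$ slabs with probability at most $1/(2N)$, so it lies in $U$ with probability at least $1/2$. Its density is at most $(2\sigma)^{-k}$. Thus $\operatorname{vol}U\ge\frac12(2\sigma)^k\ge\sigma^k$. Multiplying by $|\det M|$ proves the lemma. ∎

**Proof of Theorem 4.** Take $k$ and $\pi$ as in (9). By (8) and Lemma 11,
$$W=O\Big(n\,\ell\,\Delta^{1/k}\sqrt{\log(2n\Delta)}\Big). \tag{11}$$

*First bound.* If $k=1$, then $\pi$ is a primitive integer direction in which $P$ has width at most $\ell$. Lemma 10 gives $W\le\Delta+(n+1)^2\ell$.

If $k\ge2$, then (11) gives $W=O\big(n\ell\sqrt{\Delta\log(2n\Delta)}\big)$. There are two cases.

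- If $\Delta\le(2n)^8$, this is $O\big(\sqrt\Delta\cdot n\log^{7/2}(2n)\big)$. By the arithmetic–geometric mean inequality, it is at most $\Delta+O(n^2\log^7(2n))$.
- If $\Delta>(2n)^8$, then $n\ell=O(\Delta^{1/4})$. So $W=O(\Delta^{3/4}\sqrt{\log\Delta})$, which is at most $\Delta+O(1)$.

*Second bound.* If $k>\log_2\Delta$, then $\Delta^{1/k}<2$, and (11) gives $W=O\big(n\log^{7/2}(2n\Delta)\big)$.

Suppose that $k\le\log_2\Delta$. The body $\pi P/(2\ell)$ has volume less than 1, so some translate of it contains no integer point. By the flatness theorem, $\pi P$ has lattice width $O(\ell k^2)$. Composing a flat direction with $\pi$ shows that $P$ has lattice width $O(\ell k^2)$ too. Lemma 10 now gives
$$W=O\big(\Delta\log^3(2n)\log^2(2\Delta)\big).\qquad∎$$
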